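\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Perfect state transfer on paths with rational weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study perfect state transfer between the endpoints of a weighted path on $n\geq4$ vertices that carries an arbitrary potential. The rational weights conjecture of Kirkland, McLaren, Pereira, Plosker and Zhang asserts that such a transfer cannot occur at time $\pi$ if all the edge weights are rational. It was known for $n=4$ and for $n\equiv3,5 \pmod 8$. We prove it for all but finitely many $n$, and for every transfer time. Our first theorem covers every $n$ that is not divisible by $16$. Our second covers every $n\geq 2^{22}$. Both come from the parity of the eigenvalues, which we use to control the $2$-adic behavior of a sequence of Hankel determinants. The multiples of $16$ below $2^{22}$ remain open.
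\end{abstract}

\section{Introduction}

Consider the path on the vertices $1,\dots,n$, with a weight $w_j>0$ on the edge $\{j,j+1\}$ and a real potential $Q_j$ at the vertex $j$. We call $n$ the length of the path. The state $\varphi_t\in\C^n$ of a quantum particle on this path obeys
\begin{equation}\label{eq:schr}
\frac{d}{dt}\varphi_t=iH\varphi_t,\qquad
H=\begin{bmatrix}Q_1&w_1&&\\ w_1&Q_2&\ddots&\\ &\ddots&\ddots&w_{n-1}\\ &&w_{n-1}&Q_n\end{bmatrix}.
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis vectors.

\begin{definition}
There is \emph{perfect state transfer} between the endpoints at time $\tau>0$ if $e^{i\tau H}e_1=\gamma e_n$ for some $\gamma\in\C$. The weights are \emph{commensurate} if all the ratios $w_i/w_j$ are rational.
\end{definition}

\begin{rem}
Equation \eqref{eq:schr} governs a single excitation in a chain of spins with $XX$ couplings $w_j$ and local magnetic fields $Q_j$. A chain with perfect state transfer carries a qubit from one end to the other without loss; see \cite{kay2010}. The weights are commensurate exactly when every coupling is a whole multiple of one unit. This is the case, for instance, when each coupling is specified by finitely many digits.
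\end{rem}

If the weights are unrestricted, perfect state transfer occurs at every length. Christandl, Datta, Ekert and Landahl \cite{christandl} obtained it with $w_j=\sqrt{j(n-j)}$, and all other examples can be constructed from their spectra \cite{kay2010,vinet}. At the other extreme, Kempton, Lippner and Yau \cite{kly} proved that if $n\geq4$ and all the weights are equal, then no potential produces perfect state transfer between the endpoints. Kirkland, McLaren, Pereira, Plosker and Zhang proposed that irrational weights can never be avoided.

\begin{conjecture}[Rational weights conjecture \cite{kirkland}]\label{conj}
A path of length $n\geq4$ with rational weights, with or without a potential, has no perfect state transfer between its endpoints at time $\pi$.
\end{conjecture}

They proved this for $n=4$ and for $n\equiv3,5\pmod8$, and we know of no later progress. We prove it for all but finitely many $n$. We also allow any commensurate weights and any time. The time is a real restriction when $n$ is odd: the unweighted path of length $3$ has perfect state transfer, but at time $\pi/\sqrt2$.

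\paragraph{Lengths not divisible by 16:}
Our first result disposes of fifteen of the sixteen residue classes modulo $16$.

\begin{theorem}\label{thm:main1}
Let $n\geq4$ be an integer not divisible by $16$. A path of length $n$ with commensurate weights has no perfect state transfer between its endpoints, for any potential and at any time.
\end{theorem}

The starting point is the idea of \cite{kly}. One splits $H$ into a symmetric and an antisymmetric part, observes that perfect state transfer fixes the parity of the eigenvalues of each part, and reduces modulo $2$. (Parity arguments for spin chains also appear in \cite{kirkland,kay2018}.) In \cite{kly} it is the matrix $H$ that is reduced, which is effective because its off-diagonal entries are known. Here they are unknown, and may contain arbitrary powers of $2$. We therefore reduce the quotient of the two characteristic polynomials. Its expansion at infinity has integer coefficients, and the Hankel determinants of these coefficients are monomials in the weights, free of the potential.

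\paragraph{Long paths:}
When $16$ divides $n$, we do not find a contradiction in any one determinant, and we study the whole sequence of determinants at once.

\begin{theorem}\label{thm:main2}
A path of length $n\geq2^{22}$ with commensurate weights has no perfect state transfer between its endpoints, for any potential and at any time.
\end{theorem}

Thus a chain whose couplings are multiples of a common unit cannot transfer a state perfectly from end to end beyond a fixed distance, however small the unit is and however the fields are tuned. The two theorems do not prove Conjecture~\ref{conj} in full: they leave open the multiples of $16$ smaller than $2^{22}$.

\section{Preliminaries}

We write $v$ for the $2$-adic valuation, with $v(0)=\infty$, and $\Z_2\subset\Q_2$ for the $2$-adic integers and numbers. Rational functions of $x$ are expanded in powers of $1/x$, and $\Res G$ denotes the coefficient of $x^{-1}$ in $G$. The residue of a derivative is zero.

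The following description of perfect state transfer on a path is standard; see \cite{kay2010}. We include the short proof.

\begin{lemma}\label{lem:parity}
Suppose there is perfect state transfer between the endpoints. After we multiply $H$ by a positive number and add a real multiple of the identity, the following holds. The matrix $H$ commutes with the reversal $e_j\mapsto e_{n+1-j}$, its eigenvalues on the symmetric vectors are even integers, and its eigenvalues on the antisymmetric vectors are odd integers.
\end{lemma}

\begin{proof}
By scaling and shifting we arrange that $U=e^{i\pi H}$ sends $e_1$ to $e_n$. Then $U$ sends $H^je_1$ to $H^je_n$ for every $j$. Since the weights are positive, the Gram--Schmidt process turns the first of these sequences into $e_1,e_2,\dots$ and the second into $e_n,e_{n-1},\dots$. As $U$ is unitary, it is the reversal. So $e^{i\pi\theta}=1$ for an eigenvalue $\theta$ with a symmetric eigenvector, and $e^{i\pi\theta}=-1$ for one with an antisymmetric eigenvector.
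\end{proof}

This normalization keeps commensurate weights commensurate, and we assume it from now on. Put $m=\lfloor n/2\rfloor$. Let $\la_1,\dots,\la_{n-m}$ be the even eigenvalues and $\mu_1,\dots,\mu_m$ the odd ones. Define
\[
F(x)=\frac{\prod_j(x-\mu_j)}{\prod_i(x-\la_i)}=\sum_{j\geq0}c_jx^{-j},\qquad
C_k=(c_{i+j+1})_{0\leq i,j<k},\qquad S_k=\det C_k,
\]
with $S_0=1$. The $c_j$ and the $S_k$ are integers. Note that $C_k$ is the matrix of the bilinear form $(f,g)\mapsto\Res(fgF)$ on the polynomials of degree less than $k$. With $t=1/x$, Lemma~\ref{lem:parity} gives
\begin{equation}\label{eq:mod2}
F\equiv\begin{cases}(1-t)^m&\text{if } n=2m,\\ t(1-t)^m&\text{if } n=2m+1\end{cases}\pmod2.
\end{equation}

We relabel the weights from the middle of the path outward. They are $b_0,b_1,\dots,b_{m-1}$ if $n=2m$, where $b_0$ is the weight of the middle edge, and $b_1,\dots,b_m$ if $n=2m+1$.

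\begin{lemma}\label{lem:hankel}
For $1\leq k\leq n-m$ we have $C_k=L\diag(h_0,\dots,h_{k-1})L^T$, where $L$ is a rational lower triangular matrix with ones on the diagonal, and the $h_j$ are the nonzero rational numbers
\begin{align*}
h_j&=2b_0\,b_1^2\cdots b_j^2\quad(j\geq0)&&\text{if } n=2m,\\
h_0&=1,\quad h_j=2\,b_1^2\cdots b_j^2\quad(j\geq1)&&\text{if } n=2m+1.
\end{align*}
In particular $S_k=h_0h_1\cdots h_{k-1}$.
\end{lemma}

\begin{proof}
Let $H_+$ and $H_-$ be the restrictions of $H$ to the symmetric and the antisymmetric vectors. We write them in the natural orthonormal bases, ordered from the middle outward, and let $e$ be the first basis vector.

If $n=2m$, then $H_+$ is tridiagonal with off-diagonal entries $b_1,\dots,b_{m-1}$, and $H_-=H_+-2b_0ee^T$. Hence $F=1+2b_0\,e^T(x-H_+)^{-1}e$. If $n=2m+1$, then $H_+$ has off-diagonal entries $\sqrt2\,b_1,b_2,\dots,b_m$, and $H_-$ is obtained from it by deleting the first row and column. Hence $F=e^T(x-H_+)^{-1}e$.

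So $C_k$ is the Gram matrix of $e,H_+e,\dots,H_+^{k-1}e$, multiplied by $2b_0$ if $n$ is even. The vector $H_+^je$ is supported on the first $j+1$ coordinates, and the last of these equals the product of the first $j$ off-diagonal entries. This gives the factorization. Its factors are rational because they are found by Gaussian elimination on an integer matrix.
\end{proof}

\begin{corollary}\label{cor:squares}
If $n=2m$ and the weights are commensurate, then $h_i/h_j$ is the square of a rational number for all $0\leq i,j<m$. In particular $S_k$ is a perfect square for every even $k\leq m$.
\end{corollary}

\begin{proof}
The number $2b_0=h_0$ is rational, so all the weights are rational.
\end{proof}

We will use twice the classical fact that four squares cannot cancel in $\Q_2$.

\begin{lemma}\label{lem:four}
For $y_1,\dots,y_4\in\Q_2$ we have $v(y_1^2+y_2^2+y_3^2+y_4^2)\leq2+2\min_iv(y_i)$.
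\end{lemma}

\begin{proof}
We may assume that the minimum is $0$. If one, two or three of the $y_i$ are odd, the sum is not divisible by $4$. If all four are odd, the sum is $4$ modulo $8$.
\end{proof}

\section{Lengths not divisible by 16}

We prove Theorem~\ref{thm:main1} for odd $n$ in Theorem~\ref{thm:odd} and for even $n$ in Theorem~\ref{thm:even}. In both, $H$ is a path with perfect state transfer between its endpoints, normalized as in Lemma~\ref{lem:parity}.

\subsection{Odd lengths}

\begin{theorem}\label{thm:odd}
If $n=2m+1\geq5$, then the weights are not commensurate.
\end{theorem}

\begin{proof}
Let $N$ be the power of $2$ with $m<N\leq2m$. Since $m\geq2$, it is divisible by $4$.

\begin{claim}\label{cl:odd}
The integers $S_{m+1}$ and $S_{N-m}$ are odd.
\end{claim}

\begin{proof}
By \eqref{eq:mod2}, the $(i,j)$ entry of $C_k$ is $\binom m{i+j}$ modulo $2$. For $k=m+1$ these binomial coefficients are $1$ on the antidiagonal and $0$ below it, so $S_{m+1}$ is odd.

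Now let $k=N-m$. Modulo $2$ we have $(1-t)^m\equiv(1-t^N)(1-t)^{-k}$. Since $i+j\leq2k-2<N$, the $(i,j)$ entry of $C_k$ is congruent to $p(i+j)$, where $p(y)=\binom{y+k-1}{k-1}$. Unimodular row and column operations replace $p(i+j)$ by the $(i+j)$th forward difference of $p$ at $0$. This difference is $1$ for $i+j=k-1$ and $0$ for $i+j\geq k$. So $S_k$ is odd.
\end{proof}

The numbers $b_j^2$ are rational by Lemma~\ref{lem:hankel}. If the weights are commensurate, then all the $v(b_j^2)$ have the same parity $\delta$, and the same lemma gives
\[
v(S_k)\equiv k-1+\delta\binom k2\pmod2\qquad(1\leq k\leq m+1).
\]
For $k\equiv0,1,2,3\pmod4$ the right side is $1,\ 0,\ 1+\delta,\ \delta$ respectively. The indices $m+1$ and $N-m$ add up to $1$ modulo $4$, so their residues are $\{0,1\}$ or $\{2,3\}$. In both cases $v(S_{m+1})+v(S_{N-m})$ is odd, which contradicts Claim~\ref{cl:odd}.
\end{proof}

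\subsection{Even lengths}

\begin{theorem}\label{thm:even}
If $n=2m\geq4$ and $m$ is not divisible by $8$, then the weights are not commensurate.
\end{theorem}

\begin{proof}
Assume that they are, so that Corollary~\ref{cor:squares} applies.

\begin{claim}
The number $m$ is odd.
\end{claim}

\begin{proof}
If $m\equiv2\pmod4$, then by \eqref{eq:mod2} the numbers $c_1,c_3$ are even and $c_2$ is odd. So $S_2=c_1c_3-c_2^2\equiv3\pmod4$ is not a square.

If $m\equiv4\pmod8$, then $c_4$ is the only odd number among $c_1,\dots,c_7$. So $C_4$ has even diagonal and is invertible modulo $2$. The integral quadratic form $\frac12y^TC_4y$ in four variables has a nontrivial zero modulo $2$ by the Chevalley--Warning theorem. Its gradient $C_4y$ is nonzero modulo $2$ there, so Hensel's lemma gives a nontrivial zero over $\Q_2$. On the other hand, $C_4$ is congruent over $\Q$ to $h_0I$ by Lemma~\ref{lem:hankel} and Corollary~\ref{cor:squares}. This contradicts Lemma~\ref{lem:four}.
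\end{proof}

Since $m\geq3$ is odd, we can write $m=2kq+\eta$, where $\eta=\pm1$, $q$ is odd, and $k\geq2$ is a power of $2$. Then $k\leq m$, and $S_k$ is a nonzero square. So the following claim finishes the proof.

\begin{claim}
$v(S_k)=k-1$.
\end{claim}

\begin{proof}
Replacing $F(x)$ by $F(x-2)$ adds $2$ to every eigenvalue, and replacing it by $F(-x)$ negates every eigenvalue. Up to a sign, each substitution changes the form $\Res(fgF)$ by a change of basis of determinant $\pm1$. As $k$ is even, $S_k$ is unchanged. As $m$ is odd, we can use the first substitution to get $\sum\la_i\equiv0\pmod4$, and then the second to get $\sum(\mu_j-1)\equiv0\pmod4$. All the terms of these two sums are even, so $\prod(x-\la_i)\equiv x^m$ and $\prod(x-\mu_j)\equiv(x-1)^m$ modulo $4$. Therefore
\[
F\equiv\Big(\frac{x-1}x\Big)^{\eta}G\pmod4,\qquad\text{where}\quad G=(1-t)^{2kq}\equiv1+2t^k\pmod{4,\ t^{2k}}.
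\]

We compute $S_k$ in the basis $f_0,\dots,f_{k-1}$, where $f_0=1$ and, for $i\geq1$, $f_i=x^i$ if $\eta=1$ and $f_i=x^{i-1}(x-1)$ if $\eta=-1$. The entry $\Res(f_0^2F)=c_1$ is odd, and the entries $\Res(f_0f_iF)$ with $i\geq1$ are even. For $1\leq i,j\leq k-1$ and either sign $\eta$,
\[
\Res(f_if_jF)\equiv\Res\big(x^{i+j-1}(x-1)G\big)\equiv\begin{cases}2&\text{if } i+j\in\{k-1,k\},\\0&\text{otherwise}\end{cases}\pmod4.
\]
Clearing the first row and column changes these entries by multiples of $4$ in $\Z_2$. What remains is twice a matrix of size $k-1$ which, modulo $2$, has ones on the antidiagonal and zeros below it.
\end{proof}
\end{proof}

\section{Long paths}

This section is devoted to our second main result.

{
\renewcommand{\thetheorem}{\ref{thm:main2}}
\begin{theorem}
A path of length $n\geq2^{22}$ with commensurate weights has no perfect state transfer between its endpoints, for any potential and at any time.
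\end{theorem}
\addtocounter{theorem}{-1}
}

We treat the spectrum as a $2$-adic perturbation of the one in which every $\la_i$ is $0$ and every $\mu_j$ is $1$. Let $T(k)$ be the factor by which the perturbation changes $S_k$. We show that $T$ is close to a polynomial in $k$ of moderate degree, and so is nearly periodic. Commensurate weights force $T$ to imitate a row of Pascal's triangle at the odd integers, and such a row is not periodic. This is possible only if $T$ is highly divisible by $2$ at all odd $k$. Lemma~\ref{lem:four} carries this divisibility over to the multiples of $4$, where it is incompatible with $T(0)=1$.

By Theorem~\ref{thm:main1} we may assume that $n=2m$ with $m$ even. Put
\[
a=\lfloor\log_2n\rfloor\geq22,\qquad\sigma=2a,\qquad D=2^{a-5}.
\]
Since $2^{a-5}\geq196a^2$ for $a\geq22$, we have
\begin{equation}\label{eq:sizes}
m\geq16D,\qquad D\geq49\sigma^2,\qquad\sigma\geq44.
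\end{equation}
Let $F^0=(1-1/x)^m$, and let $C_k^0$ and $S_k^0$ be formed from $F^0$ as $C_k$ and $S_k$ are formed from $F$.

\begin{lemma}\label{lem:model}
For $0\leq k\leq m$ we have $S_k^0=h_0^0\cdots h_{k-1}^0\neq0$, where
\[
h_j^0=(-1)^{j+1}\binom{m+j}{2j+1}\Big/\binom{2j}j,\qquad\text{so that}\qquad\frac{h_j^0}{h_{j-1}^0}=\frac{m^2-j^2}{4(1-4j^2)}.
\]
The numbers $h_j^0$ with $j<m$, and the entries of $(C_k^0)^{-1}$ with $k\leq m$, have valuation at least $-\sigma$.
\end{lemma}

\begin{proof}
This is the Rodrigues formula for Jacobi polynomials \cite{szego}. For $0\leq j<m$ let
\[
P_j=\frac1{j!\,F^0}\Big(\frac d{dx}\Big)^j\big(x^{j-m}(x-1)^{j+m}\big)=\sum_{i=0}^j\binom{j-m}i\binom{j+m}{j-i}x^{j-i}(x-1)^i.
\]
This is an integer polynomial of degree $j$ with leading coefficient $\binom{2j}j$. Integrating by parts $j$ times gives $\Res(x^iP_jF^0)=0$ for $i<j$, and $\Res(x^jP_jF^0)=(-1)^{j+1}\binom{m+j}{2j+1}$. So the $P_j$ are orthogonal, and the formula for $S_k^0$ follows. If $p_j$ is the vector of coefficients of $P_j$, then
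\[
(C_k^0)^{-1}=\sum_{j<k}\frac{(-1)^{j+1}p_jp_j^T}{\binom{2j}j\binom{m+j}{2j+1}}.
\]
By Kummer's theorem, a nonzero binomial coefficient whose top entry is at most $n$ has valuation at most $a$. This gives both bounds.
\end{proof}

We can now define
\[
T(k)=S_{|k|}/S_{|k|}^0\qquad(-m\leq k\leq m).
\]
The next lemma is where the parity of the eigenvalues enters. It does not assume that the weights are commensurate. We prove it in Section~\ref{sec:approx}.

\begin{lemma}\label{lem:approx}
There is a polynomial $\Theta$ with rational coefficients and of degree less than $2D$, with $\Theta(0)=1$, such that the following hold.
\begin{enumerate}
\item For $|k|\leq m$ we have $v(T(k))\geq-\sigma^2$ and $v(T(k)-\Theta(k))\geq35\sigma^2$.
\item For $1\leq k\leq m$, every cofactor of $C_k$ has valuation at least $v(S_k^0)-\sigma^2-\sigma$.
\item For $j>12\sigma^2$, the coefficient of $y^j$ in $\Theta(4y)$ has positive valuation.
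\end{enumerate}
\end{lemma}

We also need to know that a row of Pascal's triangle is not periodic in the following sense.

\begin{definition}
For nonzero rational numbers $y,y'$ we write $y\sim y'$ if $y/y'=4^ru$ with $r\in\Z$ and $u\in1+4\Z_2$.
\end{definition}

This equivalence relation respects products, and every nonzero square is equivalent to $1$.

\begin{lemma}\label{lem:pascal}
Let $N$ be a power of $2$ with $3N\leq m$. Every residue class modulo $N$ contains integers $0\leq i,i'\leq m-1$ with $\binom{m-1}i\not\sim\binom{m-1}{i'}$.
\end{lemma}

\begin{proof}
Let $0\leq r<N$ represent the class, and write $m-1-r=AN+r'$ with $0\leq r'<N$. Then $A\geq2$. It is enough to show that the numbers
\[
\Pi(u)=(uN+r)!\,\big((A-u)N+r'\big)!\qquad(0\leq u\leq A)
\]
are not all equivalent. Recall that $v(y!)=y-s(y)$, where $s(y)$ is the sum of the binary digits of $y$.

Suppose that $A+1$ is not a power of $2$. Then there is a $p$ such that the digit of $2^p$ in $A$ is $0$ and the digit of $2^{p+1}$ is $1$. So $s(2^p)+s(A-2^p)=s(A)+1$, and the valuations of $\Pi(0)$ and $\Pi(2^p)$ differ by one.

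Suppose instead that $A=2^p-1$, with $p\geq2$. Let $\rho(y)$ be the number of pairs of adjacent unequal digits in the binary expansion of $y$, padded with zeros on the left. We use an identity familiar from the paperfolding sequence: $\rho(y)-\rho(y-1)$ is $1$ if the odd part of $y$ is $1$ modulo $4$, and is $-1$ otherwise. To see it, compare the expansions $y=\cdots d\,1\,0\cdots0$ and $y-1=\cdots d\,0\,1\cdots1$ for $d=0$ and $d=1$. It follows that the odd part of $y!$ is $(-1)^{(y-\rho(y))/2}$ modulo $4$.

For fixed $r$, the difference $\rho(uN+r)-\rho(u)$ depends only on the parity of $u$, and likewise for $r'$. The values $u=0$ and $u=2^{p-1}$ are both even, and $\rho(u)+\rho(A-u)$ equals $1$ for the first and $3$ for the second. So the odd parts of $\Pi(0)$ and $\Pi(2^{p-1})$ differ modulo $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Assume that there is perfect state transfer and that the weights are commensurate. Put $f(i)=T(2i+1-m)$ for $0\leq i\leq m-1$. Since $m$ is even, these are the values of $T$ at the odd integers.

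\begin{claim}\label{cl:binom}
$f(i)\sim f(0)\binom{m-1}i$ for $0\leq i\leq m-1$.
\end{claim}

\begin{proof}
For $1\leq j\leq m-1$, Lemma~\ref{lem:model} and Corollary~\ref{cor:squares} give
\[
\frac{T(j+1)T(j-1)}{T(j)^2}=\frac{h_j}{h_{j-1}}\cdot\frac{4(1-4j^2)}{m^2-j^2}\sim m^2-j^2.
\]
So $T(j+1)\sim(m^2-j^2)\,T(j-1)$. As $T$ is an even function, this holds for all $|j|\leq m-1$. Taking $j=2i-m$ we get $f(i)\sim\frac{m-i}i\,f(i-1)$, and the claim follows by induction.
\end{proof}

\begin{claim}\label{cl:small}
$v(T(k))\geq35\sigma^2-1$ for every odd $k$ with $|k|<m$.
\end{claim}

\begin{proof}
Choose $i_0$ so that $\nu=v(f(i_0))$ is as small as possible, and suppose that $\nu\leq35\sigma^2-2$. The polynomial $g(i)=\Theta(2i+1-m)$ agrees with $f$ modulo $2^{\nu+2}\Z_2$ at $i=0,\dots,m-1$. In particular its values there have valuation at least $\nu$. By Newton's interpolation formula,
\[
g(i)=\sum_{j<2D}g_j\binom ij\qquad\text{with } v(g_j)\geq\nu.
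\]
For $0<p<2D$ we have $v\big(\binom{4D}p\big)=v(4D)-v(p)\geq2$. So Vandermonde's identity gives $\binom{i+4D}j\equiv\binom ij\pmod4$ for $j<2D$. Hence $f(i)\equiv f(i_0)$ modulo $2^{\nu+2}\Z_2$, and therefore $f(i)\sim f(i_0)$, whenever $i\equiv i_0\pmod{4D}$. By Claim~\ref{cl:binom}, this contradicts Lemma~\ref{lem:pascal} with $N=4D$.
\end{proof}

\begin{claim}\label{cl:product}
$v\big(\Theta(k)\Theta(k+4)\big)\geq33\sigma^2$ for every even $k$ with $0\leq k\leq m-4$.
\end{claim}

\begin{proof}
Let $\omega$ be the $(k,k)$ entry of $C_{k+4}^{-1}$, whose rows are indexed by $0,\dots,k+3$. By Lemma~\ref{lem:hankel},
\[
\omega=\sum_{j=k}^{k+3}\frac{(L^{-1})_{jk}^2}{h_j}.
\]
By Corollary~\ref{cor:squares}, $h_k\omega$ is the sum of $1$ and three rational squares. So $v(\omega)\leq2-v(h_k)$ by Lemma~\ref{lem:four}. On the other hand, $\omega$ is a cofactor of $C_{k+4}$ divided by $S_{k+4}$, so $v(\omega)\geq-\sigma^2-\sigma-v(T(k+4))$ by part 2 of Lemma~\ref{lem:approx}. We combine these bounds with $h_k=h_k^0\,T(k+1)/T(k)$, Lemma~\ref{lem:model} and Claim~\ref{cl:small}, and obtain
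\[
v\big(T(k)T(k+4)\big)\geq v(T(k+1))+v(h_k^0)-\sigma^2-\sigma-2\geq34\sigma^2-2\sigma-3\geq33\sigma^2.
\]
By part 1 of Lemma~\ref{lem:approx}, replacing $T$ by $\Theta$ changes this product by a number of valuation at least $34\sigma^2$.
\end{proof}

Let $\kappa$ be the least valuation of a coefficient of $\Theta(4y)$. Since $\Theta(0)=1$, we have $\kappa\leq0$. By part 3 of Lemma~\ref{lem:approx}, the reduction of $2^{-\kappa}\Theta(4y)$ modulo $2$ is a nonzero polynomial of degree at most $12\sigma^2$. So
\[
W(y)=2^{-2\kappa}\,\Theta(4y)\,\Theta(4y+4)\in\Z_2[y]
\]
reduces to a nonzero polynomial of some degree $d\leq24\sigma^2$.

The $d$th forward difference of $y^j$ at $0$ is $0$ for $j<d$, is $d!$ for $j=d$, and is a multiple of $d!$ for $j>d$. Hence the $d$th forward difference of $W$ at $0$ has valuation $v(d!)\leq24\sigma^2$. But this difference is an integer combination of $W(0),\dots,W(d)$. We have $4d\leq m-4$ by \eqref{eq:sizes}, so each of these values has valuation at least $33\sigma^2$ by Claim~\ref{cl:product}. This contradiction proves the theorem.
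\end{proof}

\subsection{The proof of Lemma~\ref{lem:approx}}\label{sec:approx}

Write $\la_i=2\alpha_i$ and $\mu_j=1+2\beta_j$ with integers $\alpha_i,\beta_j$, and replace the number $2$ by a variable $\ep$:
\[
F_\ep=\frac{\prod_j(x-1-\ep\beta_j)}{\prod_i(x-\ep\alpha_i)}=F^0R_\ep,\qquad
R_\ep(x)=\prod_j\Big(1-\frac{\ep\beta_j}{x-1}\Big)\prod_i\Big(1-\frac{\ep\alpha_i}x\Big)^{-1}.
\]
The Hankel matrix $C_k(\ep)$ of $F_\ep$ has entries in $\Z[\ep]$. For $0\leq k\leq m$ define rational numbers $T_l(k)$ by
\[
\frac{\det C_k(\ep)}{S_k^0}=\sum_{l\geq0}T_l(k)\,\ep^l,\qquad\text{so that}\qquad T(k)=\sum_{l\geq0}2^l\,T_l(k).
\]
We first bound the denominator of $T_l(k)$. Then we show that $T_l(k)$ is a polynomial in $k$. The polynomial $\Theta$ will be a truncation of the last sum.

\paragraph{Step 1: bounding the denominators.}
We show that
\begin{equation}\label{eq:size}
v(T_l(k))\geq-2\sigma\sqrt l\qquad(0\leq k\leq m).
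\end{equation}
The coefficient of $\ep^l$ in $R_\ep$ is an integer combination of the functions $x^{-p}(x-1)^{-q}$ with $p,q\geq0$ and $p+q=l$. The partial fraction expansion of $x^{i-p}(x-1)^{-q}$ has integer coefficients. Therefore
\[
x^iR_\ep=g_i(x)+\sum_{r\geq1}\ep^r\Big(\frac{A_{ir}}{x^r}+\frac{B_{ir}}{(x-1)^r}\Big),
\]
where $A_{ir},B_{ir}\in\Z[[\ep]]$, and $g_i$ is a monic polynomial of degree $i$ over $\Z[[\ep]]$. Multiplying by $x^jF^0$ and taking residues, for $0\leq i,j<k$, we get
\[
C_k(\ep)=\Gamma C_k^0+\sum_{r\geq1}\ep^r\big(A_r\xi_r^T+B_r\zeta_r^T\big).
\]
Here $\Gamma$ is a triangular matrix over $\Z[[\ep]]$ with ones on the diagonal, $A_r$ and $B_r$ are vectors over $\Z[[\ep]]$, and $\xi_r$ and $\zeta_r$ are integer vectors. We multiply by $\Gamma^{-1}$ on the left and by $(C_k^0)^{-1}$ on the right. By Lemma~\ref{lem:model},
\begin{equation}\label{eq:rankone}
\frac{\det C_k(\ep)}{S_k^0}=\det\Big(I+\sum_{r\geq1}(\ep^rX_r+\ep^rY_r)\Big),
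\end{equation}
where each $X_r$ and $Y_r$ has rank at most one and entries in $2^{-\sigma}\Z_2[[\ep]]$.

Expand \eqref{eq:rankone} by multilinearity in the columns. A term that takes two columns from the same matrix of rank one vanishes. A term that uses $p$ different matrices among the $X_r,Y_r$ has coefficients of valuation at least $-\sigma p$. It is also divisible by $\ep^b$, where $b\geq p^2/4$ is the sum of the first $p$ terms of $1,1,2,2,3,3,\dots$. So only terms with $p\leq2\sqrt l$ contribute to $T_l(k)$, and \eqref{eq:size} follows.

Since $l-2\sigma\sqrt l\geq-\sigma^2$, we get $v(T(k))\geq-\sigma^2$. Next, a cofactor of $C_k$ is the change in $\det C_k$ when $1$ is added to the corresponding entry. Adding $1$ to an entry of $C_k(\ep)$ puts one more matrix of rank one into \eqref{eq:rankone}, again with entries in $2^{-\sigma}\Z_2[[\ep]]$, but without a factor $\ep$. This lowers the bound \eqref{eq:size} by at most $\sigma$. Setting $\ep=2$ gives part 2 of the lemma.

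\paragraph{Step 2: the dependence on $k$.}

\begin{claim}\label{cl:poly}
For $l\leq m$, the function $T_l$ agrees on $\{0,1,\dots,m\}$ with a rational polynomial in $k^2$ of degree at most $l$.
\end{claim}

\begin{proof}
We write the determinant as a multiple residue and integrate by parts, as in Aomoto's treatment of the Selberg integral \cite{aomoto} and in the loop equations of random matrix theory. For the moment we replace $F^0$ by $(1-1/x)^z$, where $z$ is an indeterminate, and leave $R_\ep$ as it is.

Fix $0\leq k\leq m$ and let $\Omega=\prod_{i<j}(x_i-x_j)^2\prod_i(1-1/x_i)^z$, in the variables $x_1,\dots,x_k$. For a power series $\Psi$ in the $1/x_i$ put
\[
\langle\Psi\rangle_k=\frac{\Res_{x_1}\cdots\Res_{x_k}(\Psi\,\Omega)}{\Res_{x_1}\cdots\Res_{x_k}\Omega}.
\]
Heine's formula \cite{szego} states that, for any series $G$,
\[
k!\det\big(\Res(x^{i+j}G)\big)_{0\leq i,j<k}=\Res_{x_1}\cdots\Res_{x_k}\prod_{i<j}(x_i-x_j)^2\prod_iG(x_i).
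\]
So the denominator of $\langle\Psi\rangle_k$ is a polynomial in $z$ whose value at $z=m$ is $k!\,S_k^0\neq0$. Also, $T_l(k)$ is the value at $z=m$ of the coefficient of $\ep^l$ in $\langle\prod_iR_\ep(x_i)\rangle_k$.

For $r\geq1$ let $U_r=\sum_ix_i^{-r}$ and $V_r=\sum_i(x_i-1)^{-r}$, and give both of them order $r$. Then
\[
\prod_iR_\ep(x_i)=\exp\sum_{r\geq1}\frac{\ep^r}r\Big(U_r\sum_j\alpha_j^r-V_r\sum_j\beta_j^r\Big).
\]
So the coefficient of $\ep^l$ is a combination of monomials of total order $l$ in the $U_r$ and $V_r$, with rational coefficients that do not depend on $k$. We show by induction on $l$ that the average of each such monomial is a polynomial in $k^2$ of degree at most $l$ over the field $\Q(z)$. For $l=0$ the average is $1$.

Consider a monomial $U_r\Psi$ of order $l$, and let $\phi(x)=x^{1-r}(x-1)$. The multiple residue of $\sum_i\partial_i\big(\phi(x_i)\Psi\Omega\big)$ is zero, where $\partial_i=\partial/\partial x_i$. The logarithmic derivative of $(1-1/x)^z$ is $z/(x(x-1))$. Therefore
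\begin{equation}\label{eq:loop}
z\langle U_r\Psi\rangle_k+\Big\langle\Psi\sum_{i,j}\frac{\phi(x_i)-\phi(x_j)}{x_i-x_j}\Big\rangle_k+\Big\langle\sum_i\phi(x_i)\,\partial_i\Psi\Big\rangle_k=0,
\end{equation}
where the terms with $i=j$ are read as $\phi'(x_i)$.

If $r=1$, the double sum in \eqref{eq:loop} equals $k^2$. If $r\geq2$, it equals
\[
\sum_{p+q=r}U_pU_q-\sum_{p+q=r-1}U_pU_q,
\]
with $p,q\geq1$ in both sums. The derivation $\sum_i\phi(x_i)\partial_i$ sends $U_b$ to $b(U_{r+b}-U_{r+b-1})$. It sends $V_b$ to $-b\sum_ix_i^{1-r}(x_i-1)^{-b}$, which by partial fractions is an integer combination of the $U_p$ and $V_p$ with $1\leq p\leq r+b$. For a monomial $V_r\Psi$ we use $\phi(x)=x(x-1)^{1-r}$ instead. This gives the same formulas, up to signs, with $U$ and $V$ exchanged.

Choose one such identity for each monomial of order $l$. Let $\mathbf y_l$ be the vector of averages of the monomials of order $l$, and $\mathbf y_{<l}$ the vector of averages of those of lower order. The identities take the form
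\[
(zI+M)\,\mathbf y_l=M'\,\mathbf y_{<l}+k^2M''\,\mathbf y_{l-1},
\]
where $M,M',M''$ are integer matrices that do not depend on $k$. They hold for $k=0$ as well, where all the $U_r$ and $V_r$ vanish. Since $zI+M$ is invertible over $\Q(z)$, the induction is complete.

It remains to set $z=m$. The polynomial in $k^2$ that we have found has degree at most $l\leq m$, and its values at $k=0,1,\dots,m$ have no pole at $z=m$. By Lagrange interpolation its coefficients have no pole there either.
\end{proof}

\paragraph{Step 3: truncating the sum.}
For $l<D$ we now let $T_l$ denote the even polynomial of degree at most $2l$ given by Claim~\ref{cl:poly}, and we put
\[
\Theta(k)=\sum_{l<D}2^l\,T_l(k).
\]
This polynomial has degree less than $2D$, and $\Theta(0)=1$. For $l\geq D$, \eqref{eq:sizes} gives
\[
l-2\sigma\sqrt l=\sqrt l\,\big(\sqrt l-2\sigma\big)\geq7\sigma\cdot5\sigma.
\]
So $v(T(k)-\Theta(k))\geq35\sigma^2$ for $0\leq k\leq m$ by \eqref{eq:size}. Both $T$ and $\Theta$ are even functions, so part 1 of the lemma follows.

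For part 3, note that $2l\leq m$ when $l<D$. By \eqref{eq:size} and Newton's interpolation formula, $T_l(k)$ is a combination of the $\binom kp$ with $p\leq2l$, with coefficients of valuation at least $-2\sigma\sqrt l$. Now consider
\[
\binom{4y}p=\frac{4y(4y-1)\cdots(4y-p+1)}{p!}.
\]
At least $p/2$ of the factors in the numerator are divisible by $2$, and at least $p/4$ of them are divisible by $4$. Also, the coefficient of $y^j$ in the numerator is divisible by $4^j$. Since $v(p!)\leq p$, the coefficient of $y^j$ in $\binom{4y}p$ has valuation at least $\max(-p/4,\ 2j-p)$. Hence the coefficient of $y^j$ in $2^lT_l(4y)$ has valuation at least
\[
\max\Big(\frac l2-2\sigma\sqrt l,\ \ 2j-l-2\sigma\sqrt l\Big).
\]
If $l>16\sigma^2$, the first of these numbers is positive. If $l\leq16\sigma^2$, the second is at least $2j-24\sigma^2$, which is positive for $j>12\sigma^2$. This proves part 3, and with it Lemma~\ref{lem:approx}.\qed

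\end{document}
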